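# Analytical thresholds for vortex nucleation in rotating Bose-Einstein condensates with density-dependent gauge potential

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the instabilities that initiate vortex nucleation in a two-dimensional Bose-Einstein condensate (BEC) with nonlinear rotation of strength $C$. The ordering $\Omega_{\rm cr}(C>0)<\Omega_{\rm cr}(0)<\Omega_{\rm cr}(C<0)$ of the critical frequencies has so far rested on simulations. We solve the Thomas-Fermi hydrodynamics to first order in $C$, without expanding in the trap ellipticity. This gives closed formulas for the critical frequency and critical ellipticity, from which the observed orderings follow. It also predicts a regime in which the ordering of the ellipticities reverses, and a resonance near half the trap frequency. For a circular trap we treat the full damped Gross-Pitaevskii equation without expanding in $C$. At every repulsive interaction strength, we prove that the critical frequency is strictly concave in $C$, and strictly decreasing above an explicit negative value of $C$. Finally, we find the exact strong-coupling threshold at which nonlinear rotation alone destabilizes the vortex-free state.

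## I. Introduction

A stirred BEC acquires vortices [1] when its vortex-free state becomes unstable. For conventional condensates, Recati *et al.* [2] found the stationary states in a rotating elliptical trap and the points where their branches bend back. Sinha and Castin [3] showed that these states become dynamically unstable, with the main instability region beginning at a mode of polynomial degree three. With damping, stability is lost earlier, when a surface mode acquires negative energy [4,5].

Density-dependent gauge potentials [6] add to the trap rotation a term proportional to the local density [7]. Butera *et al.* [7] estimated when this term makes a vortex energetically favorable. The resulting vortex patterns and density profiles were studied in Refs. [8,9]. More recently, Boral *et al.* computed the excitations of vortex states in harmonic [11] and toroidal [12] traps. Using a Gaussian ansatz, they also found a shifted rotation frequency for the center-of-mass motion [11].

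Nucleation itself was investigated by Bhat, Mithun and Dey [10]. Because the density-dependent rotation obstructs the usual hydrodynamic solution, they used simulations, determining the thresholds at one interaction strength. They found that the critical frequency decreases with $C$. The critical ellipticity increases with $C$ on branches that bend back and decreases on the others. To our knowledge these findings have not been derived.

The present paper extends the theories of Refs. [2,3] to first order in $C$ and derives all three orderings, with explicit coefficients. For a circular trap it then proves the ordering of the frequencies, together with a stronger concavity property, for the full equation. All new numerical values below are evaluations of closed formulas.

Section II introduces the model. Section III treats frequency ramps, ellipticity ramps, the damped equation, and nonlinear rotation alone. Section IV concludes.

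## II. Model

In trap units the Gross-Pitaevskii equation of Ref. [10] is

$$
(i-\gamma)\partial_t\psi=\Big[-\tfrac12\nabla^2+V+g|\psi|^2-(\Omega+C|\psi|^2)L_z-\mu\Big]\psi . \tag{1}
$$

Here $V=\frac12[(1-\epsilon)x^2+(1+\epsilon)y^2]$, $L_z=-i\partial_\varphi$, and $\gamma\ge0$ is the damping. The real multiplier $\mu$ maintains $\int|\psi|^2=1$. Our $g>0$ and $C$ are the $\tilde g$ and $\tilde C$ of Ref. [10]. With $\psi=\sqrt n\,e^{iS}$, the energy is

$$
E=\int\Big[\tfrac12|\nabla\psi|^2+Vn+\tfrac g2n^2-\big(\Omega n+\tfrac C2n^2\big)\partial_\varphi S\Big]. \tag{2}
$$

For $C\neq0$ this functional has no lower bound. Take $\psi=\ell\,\phi(\ell|\mathbf r-\hat{\mathbf x}|)e^{ipy}$, with $\phi$ a real normalized bump, $J=\int\phi^4$ and $p=CJ\ell^2/2$. Then $E=-C^2J^2\ell^4/8+O(\ell^2)$ as $\ell\to\infty$. We therefore define all thresholds through local stability.

In the Thomas-Fermi (TF) limit with $\gamma=0$, Eq. (1) becomes

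$$
\begin{aligned}
&\partial_tn+\nabla\cdot(n\nabla S)-(\Omega+Cn)\partial_\varphi n=0,\\
&\partial_tS+\tfrac12|\nabla S|^2+V+gn-(\Omega+Cn)\partial_\varphi S=\mu .
\end{aligned}\tag{3}
$$

After rescaling, $C$ and $g$ enter only through $\beta=C/\sqrt{\pi g}$. The values $g=420$ and $C=\pm5$ of Ref. [10] give $\beta=\pm0.138$.

## III. Stability analysis

We begin with the stationary states of Eq. (3). For $C=0$ and rotation frequency $\bar\Omega$, they are $n=n_p(1-x^2/R_x^2-y^2/R_y^2)$ and $S=\bar\Omega\,\delta\,xy$ [2]. The deformation $\delta=\int n(x^2-y^2)/\int n(x^2+y^2)$ satisfies

$$
\epsilon=\delta\,[1-(2-\delta^2)\bar\Omega^2]. \tag{4}
$$

With $s=\sqrt{1-\delta^2}$ and $\kappa=\sqrt{1+\bar\Omega^2\delta^2}$, the peak density is $n_p=\kappa\sqrt{s/\pi g}$ and the radii are given by $R_{x,y}^2=2gn_p/[\kappa^2(1\mp\delta)]$.

Our first result is that, to first order in $C$, the deformation still obeys Eq. (4), with

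$$
\bar\Omega=\Omega+\tfrac14Cn_p=\Omega+\tfrac14\beta\kappa\sqrt s . \tag{5}
$$

To show this, we expand about the $C=0$ state at this frequency. Put $x=R_xX$, $y=R_yY$, $z=X+iY=\sqrt\xi\,e^{i\theta}$, $n=n_pu$ and $S=gn_p\sigma/\kappa$. Define

$$
w=\bar\Omega s/\kappa,\qquad q=w^2,\qquad \lambda=2\delta/s^2,\qquad \eta=\beta/\sqrt s,
$$

$$
\begin{aligned}
\Gamma(a,b)&=\tfrac12[(1-\delta)a_Xb_X+(1+\delta)a_Yb_Y],\\
K_u&=-\tfrac12[(1-\delta)\partial_Xu\,\partial_X+(1+\delta)\partial_Yu\,\partial_Y],\\
\Lambda&=s\,\partial_\varphi=\partial_\theta+\delta(X\partial_Y+Y\partial_X).
\end{aligned}
$$

The stationary form of Eq. (3) is then

$$
K_u\sigma+\mathcal W\Lambda u=0,\qquad
\tfrac12\Gamma(\sigma,\sigma)+\frac{V}{gn_p}+u-\mathcal W\Lambda\sigma=\text{const}, \tag{6}
$$

with $\mathcal W=w/s^2+\eta(u-\frac14)$. At $\eta=0$ the solution is $u_0=1-\xi$, $\sigma_0=w\lambda XY$. It satisfies

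$$
\Gamma(\sigma_0,\cdot)-\frac{w}{s^2}\Lambda=-w\partial_\theta,\qquad
\Lambda u_0=-2\delta\xi\sin2\theta,\qquad
\Lambda\sigma_0=w\lambda\xi(\cos2\theta+\delta).
$$

The operator $K=K_{u_0}$ is symmetric on the unit disc and does not raise the degree of a polynomial. It therefore acts within each degree on the Zernike polynomials $P_{ab}=z^a\bar z^b+\dots$, which are orthogonal to all polynomials of lower degree. Comparing leading terms gives

$$
KP_{ab}=(2ab+a+b)P_{ab}-\delta\,\big(a^2P_{a-1,b+1}+b^2P_{a+1,b-1}\big). \tag{7}
$$

Write $u=u_0+\eta u_1$, $\sigma=\sigma_0+\eta\sigma_1$ and $Z=\xi(\xi-\frac34)$. The first-order equations are

$$
K\sigma_1+w\partial_\theta u_1=-2\delta Z\sin2\theta,\qquad
u_1=w\partial_\theta\sigma_1-w\lambda Z(\cos2\theta+\delta).
$$

We have omitted a constant in $u_1$. Restoring unit norm is a dilation, which leaves $\delta$ and all frequencies unchanged and alters $\beta$ only at second order. Eliminating $u_1$ gives

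$$
(K+q\partial_\theta^2)\sigma_1=-FZ\sin2\theta,\qquad F=2\delta+2q\lambda .
$$

Since $Z\sin2\theta=\operatorname{Im}P_{31}$, Eq. (7) closes on $\sigma_1=p_2Z\sin2\theta+p_4\xi^2\sin4\theta$. It yields $(10-4q)p_2-16\delta p_4=-F$ and $(4-16q)p_4=\delta p_2$. Hence

$$
p_2=-\frac{F(4q-1)}{2\Delta},\qquad p_4=\frac{F\delta}{8\Delta},\qquad \Delta=(5-2q)(4q-1)+2\delta^2, \tag{8}
$$

$$
u_1/w=-\lambda\delta Z+(2p_2-\lambda)Z\cos2\theta+4p_4\xi^2\cos4\theta . \tag{9}
$$

The moments $\int_0^1Z\xi^j\,d\xi$ equal $-\frac1{24},\,0,\,\frac1{80}$ for $j=0,1,2$. Thus $\int u_1(X^2-Y^2)=0$, and the deformation remains $\delta$. This establishes Eq. (5) wherever $\Delta\ne0$.

The zero of $\Delta$ is a new resonance. For small $\epsilon$ it lies at $\Omega\simeq\frac12$, where $p_4\simeq\epsilon^2/[3(4\Omega^2-1)]$. For either sign of $C$, an elliptical trap therefore drives the fourfold surface mode with a strength proportional to $\beta\epsilon^2$. This drive is absent from TF hydrodynamics at $C=0$.

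We now consider a frequency ramp, which follows the branch $\delta>0$ until it becomes dynamically unstable. At $C=0$, with time in units of $1/\kappa$, a phase perturbation obeys $(\partial_t-w\partial_\theta)^2\chi=-K\chi$. By Eq. (7), the squared frequencies of the degree-three modes are the roots of a monic quartic. Its constant term is $9d_+d_-$, where

$$
d_\pm=(1-3q)(7\pm4\delta-q)-3\delta^2 .
$$

When $d_-<0<d_+$, one root is negative and the state is unstable. This is the crescent found in Ref. [3].

The inner edge $d_+=0$ of the crescent is an arch in the $(\Omega,\epsilon)$ plane. It starts at $(1/\sqrt3,0)$, reaches $\epsilon\simeq0.11$ near $\Omega=0.65$, and returns to $\epsilon=0$ at $\Omega\simeq0.80$, $\delta\simeq0.65$. At small $\epsilon$ the unstable band on the ascending side is very narrow [3], so the descending side defines $\Omega_{\rm cr}$. For $\epsilon=0.022$ it gives $0.778$, the value computed in Ref. [3].

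On the arch the neutral mode is $\chi=\operatorname{Im}(P_{30}+kP_{21})$, with

$$
k=\frac{9\delta}{7+4\delta-q},\qquad q=\frac13-\frac{k\delta}9 . \tag{10}
$$

Its derivatives are

$$
\begin{gathered}
\chi_X=(3+k)\xi\sin2\theta,\qquad \chi_Y=(3-k)\xi\cos2\theta+k(2\xi-\tfrac23),\\
\chi_\theta=\sqrt\xi\,[3\xi\cos3\theta+k(\xi-\tfrac23)\cos\theta].
\end{gathered}
$$

To follow the arch at $C\ne0$, we linearize Eq. (6) with $\sigma\to\sigma+\chi$. The second equation gives the density change $-\mathcal D\chi/(1-\eta\Lambda\sigma)$, where $\mathcal D=\Gamma(\sigma,\cdot)-\mathcal W\Lambda$. The first then becomes the Euler equation of

$$
\mathcal Q=\frac1\pi\int_{u>0}\Big[u\,\Gamma(\chi,\chi)-\frac{(\mathcal D\chi)^2}{1-\eta\Lambda\sigma}\Big]dX\,dY .
$$

No boundary terms arise, because $u=\mathcal Du=0$ at the edge of the cloud. A neutral mode makes $\mathcal Q$ both stationary and zero. To first order we may therefore insert the unperturbed mode, and the threshold is $\mathcal Q_0+\eta\mathcal Q_1=0$, with

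$$
\mathcal Q_0=\frac{3-9q}8-\frac{k\delta}4+\frac{k^2}{72}(7+4\delta-q). \tag{11}
$$

To this order the edge lies at $\xi=1+\eta u_1$, and $\mathcal D=-w\partial_\theta+\eta[\Gamma(\sigma_1,\cdot)+(\xi-\frac34)\Lambda]$. Let $\langle\cdot\rangle$ denote the average over the unit disc and $\langle\cdot\rangle_{\rm e}$ the average over its edge. Then

$$
\begin{aligned}
\mathcal Q_1={}&\langle u_1\Gamma(\chi,\chi)\rangle+2w\langle\chi_\theta\Gamma(\sigma_1,\chi)\rangle+2w\langle(\xi-\tfrac34)\chi_\theta\Lambda\chi\rangle\\
&-q\langle\chi_\theta^2\Lambda\sigma_0\rangle-q\langle u_1\chi_\theta^2\rangle_{\rm e}.
\end{aligned}\tag{12}
$$

All five integrands are polynomials. In the order written, the terms equal $wT_1,\dots,wT_5$, where

$$
\begin{aligned}
T_1&=-\lambda\delta M+(2p_2-\lambda)\tfrac{(1+\delta)k(3-k)}{80}+\tfrac{p_4}5\big[\delta(9+k^2)-6k\big],\\
T_2&=p_2\Big[-\tfrac{3k}5+\tfrac{17k^2}{360}+\delta\big(\tfrac{81}{80}-\tfrac{2k}5+\tfrac{k^2}{720}\big)\Big]+p_4\Big[\tfrac{8k}5+\delta\big(\tfrac{7k}5-\tfrac{k^2}{15}\big)\Big],\\
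T_3&=\tfrac9{80}-\tfrac{(13-14\delta)k^2}{2160},\\
T_4&=-q\lambda\Big[\delta\big(\tfrac9{10}+\tfrac{k^2}{135}\big)+\tfrac k{20}+\tfrac{k^2}{270}\Big],\\
T_5&=q\Big[\lambda\delta\big(\tfrac98+\tfrac{k^2}{72}\big)-(2p_2-\lambda)\big(\tfrac k8+\tfrac{k^2}{144}\big)-2p_4k\Big],
\end{aligned}\tag{13}
$$

and $M=\frac{9+k^2-6\delta k}{160}+\frac{17(1+\delta)k^2}{1080}$.

The sum is positive along the whole arch. There $0<\delta\le\frac23$, so Eq. (10) gives

$$
0.93\,\delta\le k\le1.35\,\delta,\qquad k\le\tfrac9{14},\qquad \tfrac27\le q\le\tfrac13 .
$$

It follows that $\lambda\le2.4$, $F/(8\Delta)\le0.89\,\delta$, $M\le0.0672$, $(1+\delta)(3-k)\le4$ and $T_3\ge0.11$. Collect terms as $\mathcal Q_1/w=T_3+\lambda I_\lambda+p_2I_2+p_4I_4$. Discarding contributions of favorable sign, we find

$$
\begin{aligned}
I_\lambda&\ge-\delta M-\tfrac k{20}+\tfrac{q}{40}(9\delta+3k)>-0.021,\\
I_2&\le\tfrac{81}{80}\delta-\tfrac{21}{40}k\le0.53\,\delta,\\
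I_4&\ge\tfrac95\delta+(\tfrac25-2q)k\ge1.44\,\delta .
\end{aligned}
$$

By Eq. (8),

$$
p_2I_2+p_4I_4=\frac{F}{8\Delta}\big[\delta I_4-4(4q-1)I_2\big]\ge-0.89\max_{\delta>0}\delta^2(0.71-1.44\,\delta)>-0.023 .
$$

Therefore $\mathcal Q_1/w>0.11-0.051-0.023>0$.

Now regard $\mathcal Q_0$ as a function of $(\bar\Omega,\epsilon)$ through Eq. (4), holding $k$ fixed. At fixed $\bar\Omega$ we have $\partial_\delta q=-2\delta q(1+q)/s^2$, so $d\mathcal Q_0/d\delta\ge\frac94\delta q(1+q)-\frac k4>0$. Also $\partial_\delta\epsilon=\epsilon/\delta+2\bar\Omega^2\delta^2>0$. Thus $\partial_\epsilon\mathcal Q_0>0$ on the arch, and consequently $\partial_{\bar\Omega}\mathcal Q_0>0$ on its descending side. Using Eq. (5), we obtain at $\beta=0$

$$
\frac{\partial\Omega_{\rm cr}}{\partial\beta}=-\frac{\kappa\sqrt s}4-\frac{\mathcal Q_1}{\sqrt s\;\partial_{\bar\Omega}\mathcal Q_0}<0 . \tag{14}
$$

This gives the ordering of Ref. [10], for small $|\beta|$, at every ellipticity below the top of the arch.

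For $\epsilon=0.025$ we have $\delta=0.633$, $q=0.290$, $k=0.617$, $\mathcal Q_1=0.153$ and $\partial_{\bar\Omega}\mathcal Q_0=1.61$. Hence

$$
\Omega_{\rm cr}\simeq0.775-0.353\,\frac{C}{\sqrt{\pi g}} . \tag{15}
$$

At $g=420$ and $C=\pm5$ the shift is $\mp0.049$. Reference [10] reports $\mp0.02$ about $0.74$. Those values come from a damped ramp at finite speed and finite $g$, and Eq. (15) reproduces the sign of that shift but not its size.

Next we consider an ellipticity ramp at fixed $\Omega$. If the branch does not bend back and meets the arch, the same threshold condition gives

$$
\frac{\partial\epsilon_{\rm cr}}{\partial\beta}=\frac{\partial_{\bar\Omega}\mathcal Q_0}{\partial_\epsilon\mathcal Q_0}\,\frac{\partial\Omega_{\rm cr}}{\partial\beta}. \tag{16}
$$

This is negative on the descending side, as observed in Ref. [10]. The sign is not universal, however. At the foot $\Omega=1/\sqrt3$ we have $\mathcal Q_1=9w/80$ and $\partial_{\bar\Omega}\mathcal Q_0=-9w/4$, so the expression in Eq. (14) equals $-\frac15$. Near the foot, $\epsilon_{\rm cr}$ therefore increases with $C$, although there is no back-bending.

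By Eq. (4), back-bending occurs when $\bar\Omega>1/\sqrt2$, that is, when $\Omega>1/\sqrt2-\beta/4$. The ramp then follows $\delta<0$ up to the turning point $\delta^2=(2\bar\Omega^2-1)/(3\bar\Omega^2)$. The first-order shift of an extremum equals the perturbation evaluated at the unperturbed extremum. The turning point is thus at

$$
\epsilon_{\rm cr}=\frac2{\bar\Omega}\Big(\frac{2\bar\Omega^2-1}3\Big)^{3/2},\qquad
\bar\Omega=\Omega+\frac\beta4\Big[\frac{4(1+\Omega^2)^3}{27\,\Omega^2}\Big]^{1/4}. \tag{17}
$$

This increases with $C$. It accounts for the reversed ordering on such branches, and for the back-bending below $1/\sqrt2$ seen at $C>0$ in Ref. [10].

We now return to the full Eq. (1) with $\epsilon=0$ and $\gamma>0$, and drop both the TF approximation and the expansion in $C$. Let $\psi_0=\sqrt{n_0}$ minimize Eq. (2) at $\Omega=C=0$. It is positive, radial and decreasing, decays faster than any power, and has $\mu>1$ [13]. Since $L_z\psi_0=0$, it solves Eq. (1) for all $\Omega$ and $C$.

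Radial perturbations do not involve $\Omega$ or $C$ and are stable. The others obey $(i-\gamma)\partial_t\zeta=\mathcal H\zeta$, where $\mathcal H$ is the Hessian of the energy. For $\zeta=f(r)\cos m\varphi+ih(r)\sin m\varphi$ with $m\ge1$, and for its rotated copy, the quadratic form of $\mathcal H$ is proportional to

$$
\mathcal E_m=(f,A_mf)+(h,B_mh)-2m(f,Wh),\qquad W=\Omega+Cn_0 . \tag{18}
$$

Here $(\cdot,\cdot)$ is the radial inner product, and

$$
B_m=-\frac1{2r}\partial_r\,r\,\partial_r+\frac{m^2}{2r^2}+\frac{r^2}2+gn_0-\mu,\qquad A_m=B_m+2gn_0 .
$$

Because $B_0\psi_0=0$ and $\psi_0>0$, we have $B_m\ge m^2/(2r^2)$. The oscillator spectrum also gives $B_m\ge m+1-\mu$. Define

$$
N_m[W]=\max_{f,h}\frac{m\,|(f,Wh)|}{\sqrt{(f,A_mf)(h,B_mh)}},\qquad N=\sup_{m\ge1}N_m . \tag{19}
$$

The maximum exists because $A_m$ and $B_m$ have compact inverses. The form $\mathcal E_m$ is positive if $N_m<1$ and takes negative values if $N_m>1$.

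This decides linear stability for every $\gamma>0$, by the classical Kelvin-Tait-Chetaev argument [14]. The quantity $\mathcal E=\operatorname{Re}\int\zeta^*\mathcal H\zeta$ satisfies

$$
\dot{\mathcal E}=-\frac{2\gamma}{1+\gamma^2}\|\mathcal H\zeta\|^2 .
$$

In each sector the spectrum is discrete, so $\|\mathcal H\zeta\|^2\ge c|\mathcal E|$ for some $c>0$. If $N_m<1$, all perturbations in that sector decay exponentially. If $N_m>1$, a negative $\mathcal E$ grows exponentially in magnitude. So does $\|\zeta\|$, because $\mathcal H$ is bounded below in the sector.

The threshold of the damped equation is therefore $\Omega_{\rm L}(C)=\sup\{\Omega:N<1\}$, and that of multipolarity $m$ is $\Omega_m(C)=\sup\{\Omega:N_m<1\}$. Each is defined for those $C$ for which the set is nonempty. In particular, $\Omega_2$ is the exact quadrupole threshold, which replaces $1/\sqrt2$.

Let $\Omega_*$ denote $\Omega_{\rm L}$ or any $\Omega_m$, and put $C_*=\Omega_*(0)/n_0(0)$. *For every $g>0$, the function $\Omega_*(C)$ is strictly concave, and it is strictly decreasing for $C\ge-C_*$. Moreover,*

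$$
\Omega_*(0)-\Omega_*(C)>\Omega_*(-C)-\Omega_*(0)>0\qquad(0<C\le2C_*). \tag{20}
$$

The proof has four steps.

(i) *Only finitely many $m$ matter.* The two bounds on $B_m$ give, for large $m$,

$$
N_m\le\frac{m|\Omega|}{m+1-\mu}+\frac{2|C|\max(r^2n_0)}m\;\longrightarrow\;|\Omega| .
$$

If $|\Omega|\ge1$, take normalized $f=\operatorname{sgn}(\Omega)\,h\propto r^me^{-r^2/2}$. Then $(f,n_0f)\le\max(r^4n_0)/[m(m-1)]$, so $\mathcal E_m/2\le1-\mu+O(1/m)<0$ for large $m$. Thus $N\le1$ implies $|\Omega|<1$. In that case all but finitely many $N_m$ stay a fixed distance below 1.

(ii) *Concavity.* Since $W$ is linear in $(\Omega,C)$, both $N_m$ and $N$ are norms on that plane. The graph of $\Omega_*$ is the upper boundary of a unit ball, so it is concave.

Suppose it contained a segment. By (i), some $\mathcal E_m$ would have a null vector $(f,h)$ at the midpoint. The form is affine along the segment and nonnegative at its ends, so this vector would be null at both ends. Subtracting the two Euler equations gives $(W_1-W_2)f=(W_1-W_2)h=0$. This is impossible, because $n_0$ is analytic and nonconstant.

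(iii) *Comparison.* If $|W|\le W'$, with strict inequality on an interval, then $N_m[W]<N_m[W']$. Indeed, replacing $f,h$ by $|f|,|h|$ leaves the denominator of Eq. (19) unchanged. Hence $N_m[W]\le N_m[|W|]$, and the latter has a nonnegative maximizer.

That maximizer satisfies $A_mf\propto|W|h$ and $B_mh\propto|W|f$ with positive constants. The strong maximum principle gives $f,h>0$ for $r>0$. Inserting this pair in the quotient for $W'$ gives the strict inequality.

(iv) *Monotonicity.* For $-2C_*\le C<0$ we have $|\Omega_*(0)+Cn_0|<\Omega_*(0)$ at $r>0$. By (i) and (iii), $\Omega_*(C)>\Omega_*(0)$. Together with (ii), this proves Eq. (20).

For $-C_*\le C_1<C_2\le0$, set $\Omega=\Omega_*(C_2)\ge\Omega_*(0)$. Then $0\le\Omega+C_1n_0<\Omega+C_2n_0$, so $\Omega_*(C_1)>\Omega_*(C_2)$. Concavity extends the strict decrease to $C>0$, which completes the proof.

Equation (20) says that positive $C$ lowers the threshold more than the opposite value raises it. The thresholds $0.443$, $0.461$ and $0.47$ reported for $C=5,0,-5$ in Ref. [10] show this asymmetry, although they refer to a slightly displaced trap.

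The curvature is explicit in the TF limit. There Eq. (3) gives the neutral condition $K\chi=m^2W^2\chi$, with $\delta=0$ and $W=\Omega+\beta(1-\xi)$. In the state $P_{m0}$, the variable $1-\xi$ has mean $1/(m+2)$ and variance $v=(m+1)/[(m+2)^2(m+3)]$. Its fluctuation couples only to $P_{m+1,1}$, whose eigenvalue is higher by $2m+4$.

With $\bar W=\Omega+\beta/(m+2)$, second-order perturbation theory gives

$$
m=m^2(\bar W^2+\beta^2v)+\frac{(2m^2\bar W\beta)^2v}{2m+4},
$$

and therefore

$$
\Omega_m=\frac1{\sqrt m}-\frac{\beta}{m+2}-\frac{\sqrt m\,(m+1)(3m+2)}{2(m+2)^3(m+3)}\,\beta^2+O(\beta^3). \tag{21}
$$

The slopes $-\frac14$ for $m=2$ and $-\frac15$ for $m=3$ agree with the $\delta\to0$ limits of Eqs. (5) and (14).

Finally, we consider nonlinear rotation alone. At $\Omega=0$ the state $\psi_0$ is stable for $|C|<C_0=1/N[n_0]$ and unstable for $|C|>C_0$. We show that

$$
C_0\ge\sqrt{\frac{g}{\max(r^2n_0)}},\qquad \lim_{g\to\infty}\frac{C_0}{\sqrt{2\pi g}}=1 . \tag{22}
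$$

The inequality follows from $A_m\ge2gn_0$, $B_m\ge m^2/(2r^2)$ and the Cauchy-Schwarz inequality. Let $R=(4g/\pi)^{1/4}$. As $g\to\infty$, $R^2n_0$ converges uniformly to $\frac2\pi(1-r^2/R^2)_+$, with exponentially small tails [15]. Hence $\max(r^2n_0)\to1/(2\pi)$, the limiting maximum being attained at $r=R/\sqrt2$.

For the opposite bound, take $f=h=\psi_0\,b(r/R)$, with $b$ a smooth bump supported in $(0,1)$. At fixed $m$,

$$
(h,B_mh)=\tfrac12\int n_0\big[(\partial_rb)^2+m^2b^2/r^2\big]=O(R^{-2}).
$$

This is negligible against $2g\int n_0^2b^2$, which is of order $R^2$. Equation (19) then gives

$$
\frac g{C_0^2}\ge(1-o(1))\,\frac{\int n_0^2b^2}{\int n_0\,[\,b^2/r^2+(\partial_rb)^2/m^2\,]} .
$$

Let $g\to\infty$, then $m\to\infty$, and then concentrate $b$ at $1/\sqrt2$. The right side tends to $1/(2\pi)$, which proves Eq. (22).

The allowed range used in Refs. [9,10] is $|C|\le\sqrt{8\pi(\ln2)g/3}\simeq0.96\sqrt{2\pi g}$. At large $g$ the vortex-free state is therefore linearly stable throughout that range. This holds even though a vortex already lowers the energy when $C$ is of order $\ln g$ [7], and it is consistent with the absence of nucleation at $\Omega=0$ in Ref. [10].

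## IV. Conclusions

We have obtained analytical nucleation thresholds for a BEC with nonlinear rotation. In an elliptical trap, to first order in $C$, the cloud deforms like a conventional condensate rotating at $\Omega+Cn_p/4$. Equations (14), (16) and (17) give the three orderings found numerically in Ref. [10], together with their dependence on $g$, $\Omega$ and $\epsilon$. The theory also predicts a reversed ordering of the critical ellipticities near $\Omega=1/\sqrt3$ and a fourfold resonance near $\Omega=1/2$.

In a circular trap, the ordering and the stronger inequality (20) hold for the full equation at every $g>0$ and $\gamma>0$. Without trap rotation, instability sets in at $|C|\simeq\sqrt{2\pi g}$ for large $g$.

The results at finite ellipticity are perturbative TF results and do not include the instability bands of higher degree. The exact ordering is not established for $C<-2C_*$. All the thresholds mark the loss of the vortex-free state and do not describe the later entry of vortices. Including the delay caused by a finite ramp speed would allow a quantitative comparison with Ref. [10]. It also remains to be seen whether the resonance near $\Omega=1/2$ can itself nucleate vortices.
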